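\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\id}{\mathrm{I}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\cB}{\mathcal{B}}
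\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Minimal generic separating sets]{Minimal generic separating sets for tensors in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At least $\delta=\dim V/G$ invariants are needed to separate the generic orbits of a real representation $V$ of a compact group $G$. Over $\CC$, this bound is reached only if the field of invariants is purely transcendental. We show that, over $\RR$, it can be reached without this property. If $G$ is $\OO(n)$, $n\ge3$, or any connected semisimple compact group, then all but finitely many representations of $G$ have a generic separating set of exactly $\delta$ homogeneous polynomials. The same holds, without exception, for spaces of tensors with a vector or a deviatoric component, and for some finite linear groups for which Noether's problem has a negative answer. On a ball, $\delta$ rational invariants suffice for every representation of every compact Lie group.
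\end{abstract}

\maketitle

% ----------------------------------------------------------------
\section{Introduction}
% ----------------------------------------------------------------

Two tensors describe the same material when an orthogonal transformation maps one onto the other. \emph{How many numbers must be computed to decide whether this is the case?} More generally, let a compact Lie group $G$ act linearly on a real vector space $V$. The orbits depend on
\begin{equation*}
\delta=\delta(V):=\dim V-\max_{v\in V}\dim Gv
\end{equation*}
parameters, and one would like to tell them apart by the values of $\delta$ invariants.

For 3D elasticity tensors $\delta=18$, whereas a minimal integrity basis has almost three hundred elements~\cite{OKA} and the functional basis of~\cite{MCQZ} has 251. Boehler, Kirillov and Onat~\cite{BKO} proposed to separate only \emph{generic} tensors, and did so with 39 polynomials. Desmorat, Auffray, Desmorat, Kolev and Olive~\cite{DADKO}, whose paper is our starting point, reduced this number to 19 polynomials, or 18 rational functions. They also formulated the problem of the minimal cardinality of such a \emph{weak separating set} in a given class of functions, and observed that the answers of complex algebraic geometry do not obviously carry over to the real case.

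By the primitive element theorem, $\delta+1$ polynomials are always enough. The problem is thus to know whether generic orbits have a system of coordinates \emph{with no relation between them}. Over $\CC$, this means exactly that the field of invariants is purely transcendental~\cite[Lemma~2.1]{PV}, so that one faces the rationality problem of invariant theory. The known general constructions over $\RR$ go through this field as well. The 18 invariants of~\cite{DADKO} come from Maeda's generators for binary octavics~\cite{Mae} (see~\cite{BK} for the rationality of the invariants of binary forms). Slices have been used for forms of even degree~\cite{GHP,Bre} and for representations of the orthogonal group which contain a vector~\cite{HJ}. This approach has limits. Rationality fails for some finite groups~\cite{Sal}, and it is not known in general even for the conjugation invariants of matrices (see~\cite{Bel}).

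In this paper, we reach the bound $\delta$ without proving that the field of invariants is rational. Our main result, Theorem~\ref{thm:main}, states that \emph{for $\OO(n)$, $n\ge3$, and for every connected semisimple compact group, all but finitely many representations have a weak separating set of $\delta$ homogeneous polynomials}. No space of tensors with a component $\HH^{1}(\RR^{n})$ or $\HH^{2}(\RR^{n})$ is an exception (Theorem~\ref{thm:tensors}), which covers the usual constitutive tensors in every dimension. For an arbitrary representation of an arbitrary compact Lie group, $\delta$ rational invariants separate the generic orbits in any given ball (Theorem~\ref{thm:general}). Finally, the real and the complex problems do have different answers (Corollary~\ref{cor:saltman}).

The reason is that a real orbit space is defined by inequalities as well as equations. A \emph{bounded} invariant can be stored in the gaps between the roots of a polynomial, and this saves one function. We obtain bounded invariants from the moment map of a torus. To treat all large representations, we first reduce them to finitely many models. This auxiliary step builds on the method of covariants of Shepherd-Barron~\cite{SB} and of B\"ohning and Graf von Bothmer~\cite{BvB}, where one looks for a subspace along which a covariant is linear. The subspaces used in~\cite{BvB} consist of unstable vectors, which do not exist for a compact group, so another construction is needed here.

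Our results concern the number of invariants, and we make no attempt to bound their degrees. We do not determine the finite exceptional set of Theorem~\ref{thm:main}, and we do not know whether it is empty.

Section~\ref{sec:separating} contains the definitions and some reductions. Bounded invariants are introduced in Section~\ref{sec:bounded}. The main theorem and the results on tensors are stated and proved in Section~\ref{sec:main}. Appendix~\ref{sec:rational} collects the facts on rational invariants that we use, and the reduction to finitely many models is carried out in Appendix~\ref{sec:congruences}.

\subsection*{Notations}
The group $G$ is a compact Lie group, with identity component $G^{\circ}$, Lie algebra $\fg$ and complexification $G_{\CC}$. We also regard it as a real algebraic group. Its representations are real and finite-dimensional, and carry an invariant scalar product. The space of $k$th-order harmonic tensors is $\HH^{k}(\RR^{n})$.

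Algebraic groups, varieties and rational maps are defined over $\RR$, and $\Gm$ is the multiplicative group. The algebra of polynomial invariants is $\RR[V]^{G}$ and the field of rational invariants is $\RR(V)^{G}$. A property is \emph{generic} if it holds on a non-empty Zariski open set. An action is \emph{generically free} if generic \emph{complex} points have a trivial stabilizer. We write $Y\sim Y'$ if there is an equivariant birational map between $Y$ and $Y'$. All groups act trivially on a factor denoted by $\RR^{m}$ in a product $Y\times\RR^{m}$. The labels (A1)--(A5) refer to Appendix~\ref{sec:rational}.

% ----------------------------------------------------------------
\section{Separating sets of minimal cardinality}\label{sec:separating}
% ----------------------------------------------------------------

The first part of the following definition is taken from~\cite{BKO,DADKO}.

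\begin{defn}[Weak separating set]
Invariant functions $s_{1},\dotsc,s_{k}$ form a \emph{weak separating set} if they are defined on a non-empty Zariski open set $\Omega\subset V$, and if any two points of $\Omega$ at which they take the same values lie in the same orbit. An \emph{optimal basis} is a weak separating set of $\delta(V)$ homogeneous polynomials.
\end{defn}

\begin{rem}
Fewer than $\delta$ functions, continuous on $\Omega$, never suffice. Indeed, the image of $\Omega$ in $V/G$ contains a manifold of dimension $\delta$, and invariance of domain applies. See also~\cite{HQ} for polynomials.
\end{rem}

\begin{ex}
Generators of the field $\RR(V)^{G}$ form a weak separating set, by (A1). The converse is false over $\RR$, as the function $x^{3}$ on $V=\RR$, with $G$ trivial, shows.
\end{ex}

\begin{ex}\label{ex:free}
If $\RR[V]^{G}$ is a polynomial algebra, its homogeneous generators form an optimal basis. If $G=\OO(n)$ and $\RR[V]^{\SO(n)}$ is a polynomial algebra, choose homogeneous generators $x_{1},\dotsc,x_{p},y_{1},\dotsc,y_{q}$ such that a reflection fixes the $x_{i}$ and changes the sign of the $y_{j}$. Then the $x_{i}$ and the products $y_{1}y_{j}$ form an optimal basis.
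\end{ex}

To use birational transformations, we need to keep track of degrees. A \emph{graded representation} of $G$ is a representation of the algebraic group $G\times\Gm$. A function $f$ on it is \emph{homogeneous of degree $j$} if $f(c\cdot y)=c^{j}f(y)$ for $c\in\Gm$. An ordinary representation is graded by scalar multiplication.

\begin{defn}[Sharp representation]
A graded representation $Y$ is \emph{sharp} if it has a weak separating set of $\delta=\delta(Y)$ homogeneous rational invariants $f_{1},\dotsc,f_{\delta-1},u$, where the $f_{i}$ have degree zero and $u$ has non-zero degree.
\end{defn}

\begin{lem}\label{lem:polynomial}
An ordinary representation which is sharp has an optimal basis.
\end{lem}

\begin{proof}
We may assume that $\Omega$ is a cone. Indeed, if $v,v'\in\RR^{*}\Omega$, then $cv$ and $cv'$ lie in $\Omega$ for all but finitely many $c$, and the invariants are homogeneous. Write $f_{i}=p_{i}/p_{0}$ and $u=a/b$ with homogeneous polynomial invariants, and set
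\begin{equation*}
s_{j}:=ab\,p_{0}\,p_{j},\qquad j=0,\dotsc,\delta-1.
\end{equation*}
Suppose that the $s_{j}$ agree at $v,v'\in\Omega$ and that $s_{0}(v)\neq0$. Then the $f_{i}=s_{i}/s_{0}$ agree at these points. Since $u$ has the sign of $s_{0}$, there is $c>0$ such that $u(cv')=u(v)$. Hence $cv'\in Gv$, and $s_{0}(cv')=s_{0}(v)=s_{0}(v')$. The degree of $s_{0}$ being positive, we get $c=1$.
\end{proof}

A \emph{slice} of a graded representation $Y$ is a pair $(Y',N)$, where $Y'\subset Y$ is a graded subspace which meets every orbit and $N\subset G$ is a closed subgroup preserving $Y'$, such that restriction is an isomorphism $\RR(Y)^{G}\to\RR(Y')^{N}$. The slices that we need are listed in (A4).

\begin{lem}\label{lem:transfer}
Sharpness is preserved by $(G\times\Gm)$-equivariant birational maps and by products with $\RR^{m}$. If $(Y',N)$ is a slice of $Y$ and $Y'$ is sharp for $N$, then $Y$ is sharp for $G$.
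\end{lem}

\begin{proof}
An equivariant birational map is an isomorphism between invariant Zariski open sets. For a product, we add the coordinates of $\RR^{m}$. For a slice, we may take $\Omega\subset Y'$ to be $N$-invariant, and thus of the form $\{q\neq0\}$ with $q\in\RR[Y']^{N}$. Extend $q$ and the separating functions to quotients of elements of $\RR[Y]^{G}$. A point of $Y$ at which neither the denominators nor the extension of $q$ vanish can be moved into $\Omega$ by $G$, and the assertion follows.
\end{proof}

% ----------------------------------------------------------------
\section{Bounded invariants}\label{sec:bounded}
% ----------------------------------------------------------------

A field of transcendence degree $p$ may need $p+1$ generators. The next lemma shows that one more function can be recorded at no cost, provided that it is bounded.

\begin{lem}\label{lem:gaps}
Let $Y$ be a real vector space, let $\RR\subset K_{1}\subset\RR(Y)$ be a field of transcendence degree $p$, and let $t\in\RR(Y)$. Let $\mathcal{F}$ be a finite subset of $K_{1}(t)$. There exist $f_{1},\dotsc,f_{p+1}\in K_{1}(t)$ and a non-empty Zariski open set $\Omega\subset Y$ such that, on $\Omega\cap\{|t|\le1\}$, the values of the $f_{i}$ determine those of all the functions in $\mathcal{F}$.
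\end{lem}

\begin{proof}
Write $K_{1}=\RR(x,z)$, where $x=(x_{1},\dotsc,x_{p})$ is a transcendence basis and $z$ is integral over $\RR[x]$. Let $P(x,Z)$ be the minimal polynomial of $z$, which is monic of some degree $e$ in $Z$, and let $D(x)\neq0$ be its discriminant. For suitable constants $C\ge1$ and $k$, the polynomial $R(x)=C(1+|x|^{2})^{k}$ bounds the distances between the complex roots of $P(x,\cdot)$, for all $x\in\RR^{p}$. Since $|D(x)|$ is the product of the squares of these distances, any two distinct roots $z',z''$ satisfy
\begin{equation*}
|z'-z''|\ge3\,\varepsilon(x),\qquad\text{where}\quad\varepsilon(x):=\frac{D(x)^{2}}{3R(x)^{2e^{2}}}.
\end{equation*}
We take the functions
\begin{equation*}
x_{1},\quad\dotsc,\quad x_{p},\quad z+\varepsilon(x)\,t.
\end{equation*}
Consider a real point at which $x,z,t$ are defined, $D(x)\neq0$ and $|t|\le1$. There, $z$ is the root of $P(x,\cdot)$ closest to $z+\varepsilon(x)t$. We thus recover $z$, and then $t$. The elements of $\mathcal{F}$ are rational expressions in $x,z,t$, and it remains to remove the zeros of their denominators.
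\end{proof}

The simplest bounded invariants are built from norms.

\begin{thm}\label{thm:general}
Let $G$ be any closed subgroup of $\OO(V)$, with $V\neq0$.
\begin{enumerate}
\item For every $\rho>0$, there are $\delta$ rational invariants which separate the generic orbits in the ball $\{|v|\le\rho\}$.
\item If $-\id\in G$, there is a weak separating set of $\delta$ rational invariants.
\item If $G$ has a central element $\sigma\neq-\id$ of order two, then $V$ is sharp, and hence has an optimal basis.
\end{enumerate}
\end{thm}

\begin{proof}
By (A1), the field $K=\RR(V)^{G}$ is $K_{0}(u)$, where $K_{0}$ is the subfield of degree zero, of transcendence degree $\delta-1$. As $|v|^{2}\in K$, we can take $u$ of degree 1 or 2. If the degree is 2, which is the case when $-\id\in G$, then $K=K_{0}(t)$ with $t=1/(1+|v|^{2})$. If it is 1, then $c=u^{2}/|v|^{2}$ lies in $K_{0}$, and $K=K_{0}(t)$ with
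\begin{equation*}
t=\frac{u}{\rho\,(1+c)},\qquad |t|=\frac{|v|}{\rho}\,\frac{\sqrt{c}}{1+c}.
\end{equation*}
Lemma~\ref{lem:gaps}, applied to generators of $K$, gives (1) and (2).

For (3), write $v=v_{+}+v_{-}$ according to the eigenspaces of $\sigma$, and let $\Delta=\Gm^{2}$ scale the two components. The weights of $\Delta$ in $K$ include $(2,0)$ and $(0,2)$, and their second entry is even because $\sigma\in G$. Their group therefore has a basis $(e,0),(-2,2)$ with $e\in\{1,2\}$. By (A1), we have $K=K^{\Delta}(t,u)$, where $u$ has degree $e$, the field $K^{\Delta}$ has transcendence degree $\delta-2$, and
\begin{equation*}
t=\bigl(1+|v_{-}|^{2}/|v_{+}|^{2}\bigr)^{-1}\in[0,1].
\end{equation*}
Lemma~\ref{lem:gaps} replaces the generators of $K^{\Delta}(t)$ by $\delta-1$ invariants of degree zero.
\end{proof}

\begin{cor}\label{cor:saltman}
There is a representation $V$ of a finite group which has an optimal basis, although no $\delta$ rational invariants separate the generic orbits of $V\otimes\CC$.
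\end{cor}

\begin{proof}
Saltman~\cite{Sal} constructed a $2$-group whose regular representation has a field of invariants which is not purely transcendental over $\CC$. Like every non-trivial $2$-group, it has a central element of order two. This element does not act as $-\id$ in the regular representation.
\end{proof}

The groups acting effectively on even-order tensors usually have no centre. For them, bounded invariants will come from the following classical convexity property of moment maps (see~\cite{KN}).

\begin{lem}\label{lem:convex}
Let $\eta$ be a symmetric operator on a Euclidean space, and set $\mu_{\eta}(w)=\langle\eta w,w\rangle/|w|^{2}$ for $w\neq0$. If $\mu_{\eta}(e^{\eta}w)=\mu_{\eta}(w)$, then $w$ is an eigenvector of $\eta$.
\end{lem}

\begin{proof}
Let $w_{s}=e^{s\eta}w$. The derivative of $\mu_{\eta}(w_{s})$ is $2|\eta w_{s}|^{2}/|w_{s}|^{2}-2\mu_{\eta}(w_{s})^{2}$. By the Cauchy--Schwarz inequality, it is positive unless $w$ is an eigenvector.
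\end{proof}

% ----------------------------------------------------------------
\section{Optimal bases in any dimension}\label{sec:main}
% ----------------------------------------------------------------

Recall that a representation is \emph{polar} if some subspace meets all the orbits, and meets them orthogonally. Examples are $\HH^{1}(\RR^{n})$ and $\HH^{2}(\RR^{n})$.

\begin{thm}\label{thm:main}
Let $G$ be $\OO(n)$, $n\ge3$, or a connected semisimple compact Lie group. Up to isomorphism, all but finitely many representations $V$ of $G$ have a weak separating set of exactly $\delta(V)$ homogeneous polynomial invariants.

For any compact Lie group with a semisimple Lie algebra, the same is true of all but finitely many non-polar representations.
\end{thm}

\begin{rem}
The representation is not required to be irreducible, faithful or generically free. The theorem applies in particular to $\SO(n)$, $n\ge3$, to the projective unitary and orthogonal groups, and to the spin and exceptional groups.
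\end{rem}

The proof has two ingredients. The first one provides a sharp representation for each group of positive dimension.

\begin{lem}\label{lem:model}
Let $G\subset\OO(a)$ be a closed subgroup of positive dimension. Let $Y=\fg\oplus\Mat_{a}(\CC)$, where $\fg$ is the adjoint representation, in degree $0$, and $G$ acts by left multiplication on the real vector space $\Mat_{a}(\CC)$, in degree $1$. Then $Y$ is sharp.
\end{lem}

\begin{proof}
Let $T$ be a maximal torus, of dimension $r\ge1$, with Lie algebra $\ft$ and normalizer $N$. By Lemma~\ref{lem:transfer}, it suffices to treat the slice $Y'=\ft\oplus\Mat_{a}(\CC)$, for which $\delta=\dim Y'-r$.

We identify $Y'_{\CC}$ with $\ft_{\CC}\oplus\Mat_{a}(\CC)\oplus\Mat_{a}(\CC)$, the real point $y=(X,m)$ becoming $(X,m,\bar m)$. Let $\sH$ be the real algebraic group with complex points
\begin{equation*}
\sH_{\CC}=\{(g,g')\in N_{\CC}\times N_{\CC};\ g^{-1}g'\in T_{\CC}\},
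\end{equation*}
acting by $(X,m,m')\mapsto(\Ad(g)X,gm,g'm')$. Since $N_{\CC}=N\exp(i\ft)$, a real point in the $\sH_{\CC}$-orbit of $(X,m)$ is in the $N$-orbit of $(X,e^{i\eta}m)$ for some $\eta\in\ft$. The generic orbits of $\sH$ and of $\sH\times\Gm$ have dimensions $2r$ and $2r+1$, because generic matrices are invertible and $N_{\CC}$ contains no scalar other than $\pm\id$. By (A1) and (A2), we have $\RR(Y')^{\sH}=K_{0}(u)$, where $u$ has non-zero degree and $K_{0}$ is a field of functions of degree zero, of transcendence degree $\delta-r-1$.

The group $N$ acts on $\ft$ through a finite group. By (A3), there are equivariant rational maps $\xi_{1},\dotsc,\xi_{r}:\ft\dashrightarrow\ft$ whose values at a generic point form a basis. The functions
\begin{equation*}
t_{j}(X,m):=\frac{\langle i\,\xi_{j}(X)\,m,m\rangle}{\bigl(1+|\xi_{j}(X)|^{2}\bigr)\,|m|^{2}},\qquad j=1,\dotsc,r,
\end{equation*}
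where we use the real Frobenius scalar product, are rational $N$-invariants of degree zero, and $|t_{j}|\le1$.

We claim that generators of $K_{0}$, together with $u$ and the $t_{j}$, form a weak separating set. Suppose that they agree at two generic points $y=(X,m)$ and $y'$. By (A2), we may assume that $y'=(X,e^{i\eta}m)$. As $\eta$ is a linear combination of the $\xi_{j}(X)$, Lemma~\ref{lem:convex} shows that $i\eta\,m$ is a real multiple of $m$. But $m$ is invertible and $\eta$ is skew-symmetric, so $\eta=0$, as claimed.

We now apply Lemma~\ref{lem:gaps} with $t=t_{1}$ and $K_{1}=K_{0}(t_{2},\dotsc,t_{r})$, whose transcendence degree is at most $\delta-2$. It replaces all these functions except $u$ by at most $\delta-1$ invariants of degree zero.
\end{proof}

The second ingredient is proved in Appendix~\ref{sec:congruences}.

\begin{prop}\label{prop:models}
If $\fg$ is semisimple, there is a finite family $\mathcal{E}$ of graded representations of $G$ such that every representation $V$ satisfies $V\sim E\times\RR^{m}$, under $G\times\Gm$, for some $E\in\mathcal{E}$ and some $m\ge0$.
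\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Polar representations of connected groups and of $\OO(n)$ have an optimal basis, by (A5) and Example~\ref{ex:free}. Moreover, $G$ has only finitely many representations of each dimension. It is thus enough to fix $E\in\mathcal{E}$ and to prove that a non-polar representation $V\sim E\times\RR^{m}$ is sharp as soon as $m$ exceeds a bound depending only on $E$.

The degrees of the homogeneous rational invariants are the same for $V$ and for $E$. They form a group $e\ZZ$, with $e\in\{1,2\}$. If $e=2$, the element $\iota=-1$ of $\Gm$ fixes all the invariants, and hence preserves every orbit. In that case we replace $G$ by $G\times\{1,\iota\}$, which changes neither the orbits nor the invariants.

Let $H$ be the principal isotropy group of $E$, which is also that of $V$, and let $\bar N=N_{G}(H)/H$. This group acts generically freely on $E^{H}$ and on $V^{H}$, by (A4). It has positive dimension. Otherwise, for $v\in V^{H}$, the orthogonal projection $\fg^{H}v$ of $\fg v$ on $V^{H}$ would vanish, and $V$ would be polar.

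Set $\hat N=\bar N\times\Gm$ if $e=1$, and $\hat N=(\bar N\times\Gm)/\langle(\iota,-1)\rangle$ if $e=2$. If $(g,c)$ fixes a generic complex point of $E^{H}$, an invariant of degree $e$ shows that $c^{e}=1$. Therefore $\hat N$ acts generically freely on $E^{H}$, and likewise on $V^{H}$.

Fix one representation $V_{0}\sim E\times\RR^{m_{0}}$, and apply Lemma~\ref{lem:model} to the subgroup $\bar N$ of $\OO(V_{0}^{H})$. We get a sharp graded representation $Y$ of $\bar N$, which does not depend on $V$. The group $\hat N$ acts on $Y$. This action is generically free, since $\hat N$ acts faithfully on $V_{0}^{H}\otimes\CC$ and generic matrices are invertible. If $m\ge\dim Y$, two applications of (A3) give
\begin{equation*}
E^{H}\times\RR^{m}\ \sim\ E^{H}\times Y\times\RR^{m-\dim Y}\ \sim\ Y\times\RR^{m'}
\end{equation*}
under $\bar N\times\Gm$. By Lemma~\ref{lem:transfer}, the representations $E^{H}\times\RR^{m}$, $E\times\RR^{m}$ and $V$ are sharp, in turn. We conclude by Lemma~\ref{lem:polynomial}.
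\end{proof}

The tensors of continuum mechanics have a low order, so it matters that they are not among the exceptions. The proof of the next result does not use Proposition~\ref{prop:models}.

\begin{thm}\label{thm:tensors}
Let $n\ge3$. Every representation of $\OO(n)$ which contains $\HH^{1}(\RR^{n})$ or $\HH^{2}(\RR^{n})$ has an optimal basis.
\end{thm}

\begin{proof}
Write $V=\HH^{1}\oplus V'$ or $V=\HH^{2}\oplus V'$. If $\SO(n)$ acts trivially on $V'$, Example~\ref{ex:free} applies. We assume that it does not, and show that a slice is sharp.

In the first case, we use the slice $\RR e_{1}\oplus V'$, with group $\OO(1)\times\OO(n-1)$. The reflection $\sigma$ which generates $\OO(1)$ is central. It does not act as $-\id$ on $V'$, for then all reflections would, and $\SO(n)$ would act trivially. Theorem~\ref{thm:general}(3) applies.

In the second case, we use the slice $Y'=\fd\oplus V'$, where $\fd$ is the space of traceless diagonal matrices. Its group $N$ consists of the signed permutation matrices, and $\delta=\dim Y'$. Decompose $V'=\bigoplus V_{I}$, over the subsets $I$ of $\{1,\dotsc,n\}$, where a diagonal matrix of signs $s$ acts on $V_{I}$ by $s^{I}=\prod_{i\in I}s_{i}$. The conjugates of the diagonal matrices of $\SO(n)$ generate $\SO(n)$. Hence there is $k$, with $0<k<n$, such that $V_{I}\neq0$ whenever $|I|=k$.

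Let the torus $D=\Gm^{n}$ act trivially on $\fd$ and by $s^{I}$ on $V_{I}$. It is normalized by $N$. Let $\Delta=\Gm^{2}$ act through the scalar multiplications of $Y'$ and the elements $(c,\dotsc,c)$ of $D$. It commutes with $N$. The generic stabilizer of $D\times\Gm$ is finite. By (A1) and (A2),
\begin{equation*}
K:=\RR(Y')^{N}=K^{\Delta}(u',u),
\end{equation*}
where $u'$ has degree zero and $u$ has non-zero degree, and the field $K_{0}$ of the invariants of $N$, $D$ and $\Gm$ has transcendence degree $\delta-n-1$.

For $y\in Y'$, let $\lambda_{1},\dotsc,\lambda_{n}$ be the entries of its component in $\fd$, and let $w$ be its component in $\bigoplus_{|I|=k}V_{I}$. A vector $\xi\in\RR^{n}$ acts on $V_{I}$ by $\sum_{i\in I}\xi_{i}$. For $j=1,\dotsc,n-1$, set
\begin{equation*}
\nu_{i}:=\lambda_{i}\,\frac{\sum_{l}\lambda_{l}^{2}}{\sum_{l}\lambda_{l}^{3}},\qquad
\xi^{(j)}:=(\nu_{1}^{j},\dotsc,\nu_{n}^{j}),\qquad
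t_{j}:=\frac{\langle\xi^{(j)}w,w\rangle}{n\,(1+|\xi^{(j)}|^{2})\,|w|^{2}}.
\end{equation*}
Then $t_{j}\in K^{\Delta}$ and $|t_{j}|\le1$.

Suppose that generators of $K_{0}$ and the $t_{j}$ agree at generic real points $y,y'$. By (A2), after moving $y$ by $N$, we have $y'=c\,(s\cdot y)$ with $c\in\CC^{*}$ and $s\in D_{\CC}$. The component in $\fd$ shows that $c$ is real. Then $s^{I}$ is real for $|I|=k$, and so are the quotients $s_{i}/s_{j}$. Moving $y$ again by a matrix of signs, we get $y'\in\Delta_{\CC}\,e^{\eta}y$ with $\eta\in\RR^{n}$.

The vectors $\xi^{(j)}$ and $(1,\dotsc,1)$ form a basis of $\RR^{n}$, and the last one acts on $w$ by the scalar $k$. The equalities $t_{j}(e^{\eta}y)=t_{j}(y)$ and Lemma~\ref{lem:convex} therefore imply that $w$ is an eigenvector of $\eta$. Thus all the sums of $k$ entries of $\eta$ are equal, and $\eta$ is a multiple of $(1,\dotsc,1)$. Consequently $y'\in\Delta_{\CC}\,y$, and generators of $K^{\Delta}$ agree at $y$ and $y'$.

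It follows that generators of $K_{0}$, the $t_{j}$, $u'$ and $u$ form a weak separating set. The field $K_{1}=K_{0}(t_{2},\dotsc,t_{n-1},u')$ has transcendence degree at most $\delta-2$, and Lemma~\ref{lem:gaps}, with $t=t_{1}$, shows that $Y'$ is sharp.
\end{proof}

\begin{cor}
In every dimension $n\ge3$, the spaces of elasticity tensors, of piezoelectricity tensors, of algebraic curvature tensors and of totally symmetric tensors of any positive order have an optimal basis under $\OO(n)$. For elasticity tensors, the minimal number of polynomials in a weak separating set is
\begin{equation*}
\frac{n(n+1)(n^{2}+n+2)}{8}-\frac{n(n-1)}{2}.
\end{equation*}
\end{cor}

\begin{proof}
By taking traces, each of these spaces is mapped onto $\HH^{1}$ or $\HH^{2}$. When $\HH^{2}$ occurs, the generic stabilizer is finite, so that $\delta=\dim V-\dim\OO(n)$.
\end{proof}

\appendix

% ----------------------------------------------------------------
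\section{Rational invariants and slices}\label{sec:rational}
% ----------------------------------------------------------------

We use the following standard results, for which general references are~\cite{PV,CTS} and, for compact groups,~\cite{Sch}. Here $\sH$ is a linear algebraic group.

\medskip
\noindent(A1) \emph{Generators.} For $G$ compact, $\RR[Y]^{G}$ is finitely generated and separates the orbits, and $\RR(Y)^{G}$ is its field of fractions. If a torus $\Delta=\Gm^{k}$ acts linearly on a representation $Y$ of $\sH$ and commutes with $\sH$, the field $K=\RR(Y)^{\sH}$ is generated by eigenfunctions of $\Delta$. Hence $K=K^{\Delta}(u_{1},\dotsc,u_{l})$ for any eigenfunctions $u_{i}$ whose weights form a basis of the group of weights occurring in $K$. The $u_{i}$ are algebraically independent over $K^{\Delta}$.

\medskip
\noindent(A2) \emph{Rosenlicht's theorem.} A finite set of generators of $\RR(Y)^{\sH}$ separates the $\sH_{\CC}$-orbits in a dense open subset of $Y_{\CC}$. The transcendence degree of this field is the codimension of a generic orbit.

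\medskip
\noindent(A3) \emph{The no-name lemma.} Let $\sH$ act generically freely on a geometrically irreducible variety $Z$. Then the generic fibre of the rational quotient of $Z$ is an $\sH$-torsor over $\RR(Z)^{\sH}$. Every equivariant vector or affine bundle of rank $m$ over $Z$ is equivariantly isomorphic, over a dense open set, to the bundle $Z\times\RR^{m}$. In particular, $Z\times E\sim Z\times\RR^{\dim E}$ for every representation $E$.

\medskip
\noindent(A4) \emph{Slices.} Let $Y_{1}$ be a graded representation. By the slice lemma (see~\cite[Theorem~3.1]{CTS} and~\cite{GHP}), the following are slices:
\begin{itemize}
\item $\ft\oplus Y_{1}\subset\fg\oplus Y_{1}$, with the normalizer of the maximal torus;
\item $\RR e_{1}\oplus Y_{1}\subset\HH^{1}(\RR^{n})\oplus Y_{1}$, with $\OO(1)\times\OO(n-1)\subset\OO(n)$;
\item $\fd\oplus Y_{1}\subset\HH^{2}(\RR^{n})\oplus Y_{1}$, with the signed permutation matrices.
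\end{itemize}
If $H$ is a principal isotropy group of $Y$, then $(Y^{H},N_{G}(H))$ is a slice, by the theorem of Luna and Richardson~\cite{LR}. The group $N_{G}(H)/H$ acts generically freely on $Y^{H}$, since the complex stabilizer of a real point is the complexification of its real stabilizer.

\medskip
\noindent(A5) \emph{Polar representations.} If $V$ is polar, then $\RR[V]^{G^{\circ}}$ is a polynomial algebra~\cite{DK}.

\medskip
We also need the reduction of torsors to a finite subgroup, which is due to Chernousov, Gille and Reichstein~\cite{CGR}. We give the argument for compact groups, which may be disconnected.

\begin{lem}\label{lem:finite}
Let $W$ be a representation of a compact Lie group $A$ which acts generically freely on $\PP(W)$. There are a finite subgroup $\Gamma_{0}\subset A$ and an equivariant rational map $\PP(W)\dashrightarrow A/\Gamma_{0}$.
\end{lem}

\begin{proof}
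We must reduce the structure group of the generic $A$-torsor, defined over $K=\RR(\PP(W))^{A}$, to a finite subgroup. By (A3), there is an equivariant rational map from $\PP(W)$ to the Lie algebra of $A$ whose generic value is regular semisimple. Taking centralizers reduces the structure group to the normalizer $N$ of a maximal torus $T$. Let $\mathcal{X}$ be the resulting $N$-torsor.

Let $m$ be the order of $N/T$. As $T$ is divisible and $H^{2}(N/T,T)$ is killed by $m$, there is a finite subgroup $\Gamma_{1}\subset N$ such that $\Gamma_{1}T=N$. The variety $\mathcal{X}/\Gamma_{1}$ is a torsor under a twisted form of the torus $T/(T\cap\Gamma_{1})$. This form splits over a Galois extension of $K$ whose degree divides $2m$, so the class of the torsor is killed by $2m$. Set $\Gamma_{0}=\Gamma_{1}\cdot\{x\in T;\ x^{2m}\in\Gamma_{1}\}$. The class of $\mathcal{X}/\Gamma_{0}$ is $2m$ times that of $\mathcal{X}/\Gamma_{1}$. Hence $\mathcal{X}/\Gamma_{0}$ has a $K$-point, which is the required reduction.
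\end{proof}

% ----------------------------------------------------------------
\section{Linear congruences}\label{sec:congruences}
% ----------------------------------------------------------------

This appendix proves Proposition~\ref{prop:models}. The idea is to fill a large irreducible representation with an invariant family of affine subspaces.

\begin{defn}[Linear congruence]
Let $U$ be a representation of $\sH$. An \emph{invariant linear congruence} of rank $m$ is an equivariant rational map $F$ from $U$ to the variety of its $m$-dimensional affine subspaces, with the following property. For all $v$ in a dense open set $\Omega\subset U_{\CC}$, the subspace $F(v)$ contains $v$, and $F$ is constant on $F(v)\cap\Omega$. The \emph{base} $Z$ is the closure of the image of $F$.
\end{defn}

\begin{lem}\label{lem:congruence}
Suppose that $\sH$ acts generically freely on the base of an invariant linear congruence of rank $m$ on $U$. Then $U\sim E\times\RR^{\dim U-\dim E}$ for every generically free representation $E$ of dimension at most $m$.
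\end{lem}

\begin{proof}
Let $d=\dim U$. The map $v\mapsto(F(v),v)$ is birational from $U$ to the tautological affine bundle over $Z$. By (A3),
\begin{equation*}
U\sim Z\times\RR^{m}\sim Z\times E\times\RR^{m-\dim E}.
\end{equation*}
It remains to see that $E\times Z\sim E\times\RR^{d-m}$. By (A3) again, there are linear isomorphisms $\phi_{y}:\RR^{d}\to U$, depending rationally on $y\in E$, such that $\phi_{hy}=h\phi_{y}$. Choose generic real points $y_{0}\in E$ and $v_{0}\in\Omega$. Choose an affine subspace $P\subset\RR^{d}$ of codimension $m$ such that $\phi_{y_{0}}(P)$ meets $F(v_{0})$ transversally at $v_{0}$. The map
\begin{equation*}
E\times P\dashrightarrow E\times Z,\qquad(y,p)\mapsto\bigl(y,F(\phi_{y}p)\bigr)
\end{equation*}
is equivariant, and it has the rational inverse $(y,z)\mapsto(y,P\cap\phi_{y}^{-1}z)$.
\end{proof}

From now on $\fg$ is semisimple. If $U$ is a faithful irreducible representation of $G$, we write $\hat G$ for the image of $G\times\Gm$ in $\GL(U)$. It is $G\times\Gm$, or its quotient by $\langle(z,-1)\rangle$ if some $z\in G$ acts as $-\id$. By Clifford theory, $U_{\CC}$ is a sum of at most $2[G:G^{\circ}]$ irreducible $G^{\circ}$-modules, all of the same dimension.

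\begin{lem}\label{lem:rank}
There is $c>0$, depending only on $G$, such that $\rank(h-\id)\ge c\dim U$ for all $h\neq\id$ in $\hat G_{\CC}$.
\end{lem}

\begin{proof}
A non-zero $G^{\circ}$-submodule of $U_{\CC}$ has dimension at least $\dim U/(2[G:G^{\circ}])$. If $h$ commutes with $\fg$, the image of $h-\id$ is such a submodule. Otherwise, there is $X\in\fg_{\CC}$ such that $X'=X-hXh^{-1}$ is not zero, and the rank of $X'$ is at most $2\rank(h-\id)$. The ideal generated by $X'$ is spanned by at most $\dim G$ conjugates of $X'$, and the sum of their images is a non-zero submodule.
\end{proof}

\begin{lem}\label{lem:isotropic}
Let $\mathcal{S}$ be a $q$-dimensional space of symmetric operators on a Euclidean space. Assume that each non-zero element of $\mathcal{S}$ has more than $\kappa+(q+1)^{3}$ negative eigenvalues. Then every subspace of codimension at most $\kappa$ contains a unit vector $u$ such that $\langle Bu,u\rangle=0$ for all $B\in\mathcal{S}$.
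\end{lem}

\begin{proof}
Define $\beta(u)\in\mathcal{S}^{*}$ by $\beta(u)(B)=\langle Bu,u\rangle$. On a subspace of codimension at most $\kappa+(q+1)^{3}$, no non-zero $B$ is positive semi-definite. By the separation theorem and Carath\'eodory's theorem, such a subspace contains a set $C$ of at most $q+1$ unit vectors with $0$ in the convex hull of $\beta(C)$.

Choose successively such sets $C_{0},\dotsc,C_{q}$ in the given subspace, each one orthogonal to the previous ones and to their images under $\mathcal{S}$. This imposes at most $(q+1)^{3}$ linear conditions. B\'ar\'any's theorem~\cite{Bar} states that if $q+1$ subsets of $\RR^{q}$ all have $0$ in their convex hull, one can select a point in each so that $0$ is in the convex hull of the selection. We get $u_{j}\in C_{j}$ and $a_{j}\ge0$ with $\sum a_{j}=1$ and $\sum a_{j}\beta(u_{j})=0$. The vector $u=\sum\sqrt{a_{j}}\,u_{j}$ is as required.
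\end{proof}

\begin{prop}\label{prop:congruence}
Let $m\ge1$. Every faithful irreducible representation $U$ of $G$ of sufficiently large dimension carries a $\hat G$-invariant linear congruence of rank at least $m$, on whose base $\hat G$ acts generically freely.
\end{prop}

\begin{proof}
Consider a sequence of such representations whose dimensions tend to infinity. It suffices to construct the congruence along a subsequence. We pass to subsequences freely and omit the index. The word ``bounded'' and the symbol $o(1)$ refer to this sequence.

\medskip
\emph{Step 1: a quadratic covariant.}
Let $U_{1}$ be an isotypic component of $U$ under $G^{\circ}$, and let $G_{1}$ be its stabilizer, which we may assume fixed. Then $U_{1}$ is irreducible under $G_{1}$, and $U=\bigoplus_{g\in G/G_{1}}gU_{1}$. Give $\fg$ the opposite of the Killing form as a scalar product. The Casimir operator of each simple ideal $\fg_{i}$ acts on $U_{1}$ by a scalar $-c_{i}^{2}$, with $c_{i}\ge0$. We may assume that each $c_{i}$ either is bounded or tends to infinity. Let $\fn\neq0$ be the sum of the ideals of the second kind. The group $G_{1}$ permutes the $\fg_{i}$ and preserves the $c_{i}$, so it preserves $\fn$. Since $U_{1}$ has bounded length as an $\fn$-module, the commutant $\cC$ of $\fn$ in $\End(U_{1})$ has bounded dimension.

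For $\fg_{i}\subset\fn$ and $j\ge1$, consider in the complex enveloping algebra of $\fg_{i}$ the span of the powers $X^{2j}$, where $X$ runs through the conjugates of a highest root vector. It is irreducible, of highest weight $2j\theta_{i}$, where $\theta_{i}$ is the highest root. It is stable under complex conjugation, and we let $M_{ij}$ be its real form. Set
\begin{equation*}
M_{j}=\bigoplus_{\fg_{i}\subset\fn}M_{ij},\qquad M=\bigoplus_{j=1}^{\dim\fn+1}M_{j},\qquad W=M^{*}.
\end{equation*}
Even powers of skew-symmetric operators are symmetric, so $M$ acts on $U_{1}$ by symmetric operators. The element $X^{2j}$ acts non-trivially as soon as a highest weight $\lambda$ of $U_{1}$ satisfies $\langle\lambda,\theta_{i}^{\vee}\rangle\ge2j$, which eventually holds. The $M_{ij}$ being pairwise non-isomorphic, we may thus regard $M$ as a subspace of $\End(U_{1})$. We obtain a $G_{1}$-equivariant symmetric bilinear map
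\begin{equation*}
\varphi:U_{1}\times U_{1}\to W,\qquad\varphi(u,u')(B)=\langle Bu,u'\rangle,
\end{equation*}
and we write $\varphi(u)=\varphi(u,u)$.

The group $G_{1}$ acts on $W$ through its image $A$ in $\Aut(\fn)$. An automorphism of $\fn_{\CC}$ which is scalar on $M_{j}$ preserves all the lines $\CC X$ above. It is then scalar on each simple ideal, and hence trivial. So $A_{\CC}$ acts faithfully on each $\PP(M_{j}^{*})$. Fixing a generic point in one more of these spaces lowers the dimension of a stabilizer if it is infinite, and makes it trivial if it is finite. Therefore $A$ acts generically freely on $\prod_{j}\PP(M_{j}^{*})$, and thus on $\PP(W)$. By Lemma~\ref{lem:finite}, there is an equivariant rational map
\begin{equation*}
\psi:\PP(W)\dashrightarrow G_{1}/\Gamma,
\end{equation*}
where $\Gamma\subset G_{1}$ is the inverse image of a finite subgroup $\Gamma_{0}\subset A$. Note that $W$, $\Gamma$ and $\psi$ are fixed along the sequence.

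\medskip
\emph{Step 2: norms.}
For $B\in\End(U_{1})$, set $\tau(B)=\tr B/\dim U_{1}$ and $\norm{B}_{2}^{2}=\tau(B^{t}B)$, and let $\norm{B}$ be the operator norm. Let $\cQ$ be the span of the products $M\cC$. It has bounded dimension and is stable under $G_{1}$ and under transposition. As an $\fn$-module, it is a sum of copies of the $M_{ij}$. Hence $\tau$ vanishes on $\cQ$ and, for each $X\in\fn$, the operator $B\mapsto[X,B]$ is bounded on $\cQ$ for the norm $\norm{\cdot}_{2}$.

If $(B_{a})$ is an orthonormal basis of $\cQ$, the symmetric operator $\sum B_{a}^{t}B_{a}$ commutes with $G_{1}$, so it equals $(\dim\cQ)\,\id$. This gives
\begin{equation}\label{eq:norms}
\norm{B}^{2}\le\dim\cQ\,\norm{B}_{2}^{2},\qquad B\in\cQ.
\end{equation}
In particular, a non-zero $B\in M$ has rank at least $\dim U_{1}/\dim\cQ$. This eventually exceeds $\dim M$, so the kernels of these operators do not cover $U_{1}$. At a point outside their union, the differential of $u\mapsto\varphi(u)$ is surjective. This map is therefore dominant, and $\psi\circ\varphi$ is well defined.

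\medskip
\emph{Step 3: traces.}
We claim that
\begin{equation}\label{eq:trace}
\tau(D\gamma)=o(1)
\end{equation}
whenever $\gamma\in G_{1}$ is fixed and acts non-trivially on $\fn$, and $D$ is a sequence of operators such that $\norm{D}$ and $\norm{[X,D]}$, for each $X\in\fn$, are bounded. The proof uses the classical limit of large representations, in the spirit of~\cite{Sim}.

For $X=\sum X_{i}\in\fn$, let $x(X)$ be the operator $\sum X_{i}/c_{i}$ on $U_{1}$. These operators are bounded, their commutators tend to zero in norm, and $g\,x(X)\,g^{-1}=x(\Ad(g)X)$ for $g\in G_{1}$. Choose $X$ such that $X'=X-\Ad(\gamma)X$ is not zero, and scale it so that the skew-symmetric operator $y=x(X')$ satisfies $\norm{y}\le1$. Then
\begin{equation*}
\tau(Dy\gamma)=\tau\bigl(D\,x(X)\gamma-D\gamma\,x(X)\bigr)=\tau\bigl([D,x(X)]\,\gamma\bigr)=o(1).
\end{equation*}
The same holds with $Dy^{l}$ in place of $D$. For each fixed $k$, we deduce that
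\begin{equation}\label{eq:cutoff}
|\tau(D\gamma)|=|\tau(D(\id+y^{2})^{k}\gamma)|+o(1)\le\norm{D}\,\tau\bigl((\id+y^{2})^{k}\bigr)+o(1).
\end{equation}

Modulo sequences tending to zero in norm, the operators $x(\cdot)$ generate a commutative unital $C^{*}$-algebra. Its characters are of the form $x(\cdot)\mapsto i\,\xi(\cdot)$ with $\xi\in\fn^{*}$. By the definition of the $c_{i}$, the restriction of $\xi$ to each simple ideal of $\fn$ has norm one. The limit of $\tau$ along any free ultrafilter is a state on this algebra, that is, a probability measure $\mu$ on the set of these $\xi$. It is invariant under the connected group $\exp\fn$. For each such $\xi$, the analytic function $g\mapsto\xi(\Ad(g)X')$ is not identically zero on this group, since the conjugates of $X'$ span a non-zero ideal. Its zero set has Haar measure zero, and Fubini's theorem gives $\mu\{\xi;\ \xi(X')=0\}=0$. Hence
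\begin{equation*}
\lim\tau\bigl((\id+y^{2})^{k}\bigr)=\int\bigl(1-\xi(X')^{2}\bigr)^{k}\,d\mu(\xi)
\end{equation*}
tends to zero as $k\to\infty$. Together with~\eqref{eq:cutoff}, this proves~\eqref{eq:trace}.

\medskip
\emph{Step 4: a real isotropic subspace.}
Let $\gamma_{1}=1,\gamma_{2},\dotsc,\gamma_{p}\in\Gamma$ represent the elements of $\Gamma_{0}$, and let $\cB=\sum_{j}\cQ\gamma_{j}$. The kernel of $\Gamma\to\Gamma_{0}$ acts by elements of $\cC$. Thus $\cB$ is stable under transposition and contains $\gamma^{-1}B\gamma'$ for all $B\in M$ and $\gamma,\gamma'\in\Gamma$. Its dimension is bounded.

Let $B\in\cB$ be symmetric and non-zero. After scaling, write $B=\sum B_{j}\gamma_{j}$ with $B_{j}\in\cQ$ and $\sum\norm{B_{j}}_{2}^{2}=1$. By~\eqref{eq:norms}, we have $\norm{B}\le C$ for a constant $C$. By Step~2, the estimate~\eqref{eq:trace} applies to $D=B_{j}$ and to $D=B_{i}^{t}B_{j}$, so that
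\begin{equation*}
\tau(B)=o(1),\qquad\tau(B^{2})=\sum_{i,j}\tau(B_{i}^{t}B_{j}\gamma_{j}\gamma_{i}^{-1})=1+o(1).
\end{equation*}
These estimates hold for every sequence of such $B$, and are therefore uniform. The negative part $B_{-}=(|B|-B)/2$ satisfies $2\tau(B_{-})\ge\tau(B^{2})/C-\tau(B)$. Eventually, then, every such $B$ has at least $\dim U_{1}/(3C^{2})$ negative eigenvalues.

Let $s=m+\dim W$. By Lemma~\ref{lem:isotropic}, we can choose successively orthonormal vectors $u_{1},\dotsc,u_{s}\in U_{1}$ such that $\langle Bu_{a},u_{b}\rangle=0$ for all $a,b$ and all $B\in\cB$. The span $L$ of their $\Gamma$-orbits is $\Gamma$-invariant and satisfies
\begin{equation*}
\varphi(L,L)=0,\qquad s\le\dim L\le s\,p\dim\cC.
\end{equation*}

\medskip
\emph{Step 5: the congruence.}
For a generic complex point $u$ of $U_{1}$, write $\psi(\varphi(u))=g\Gamma_{\CC}$, and set
\begin{equation*}
F_{1}(u):=\{u+l;\ l\in gL_{\CC},\ \varphi(u,l)=0\}.
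\end{equation*}
This affine subspace has dimension at least $m$. If $u'$ belongs to it, then $\varphi(u')=\varphi(u)$, and $\varphi(u',l)=\varphi(u,l)$ for all $l\in gL_{\CC}$. Hence $F_{1}(u')=F_{1}(u)$. So $F_{1}$ is a linear congruence on $U_{1}$, defined over $\RR$ and invariant under $G_{1}\times\Gm$. The product of its translates on the summands of $U=\bigoplus gU_{1}$ is a $\hat G$-invariant linear congruence $F$ on $U$.

The direction of $F(v)$ lies in a subspace $\Lambda$ which is a sum of $[G:G_{1}]$ translates of $L_{\CC}$. If $h\neq\id$ in $\hat G_{\CC}$ fixes $F(v)$, then $(h-\id)v\in\Lambda$. The pairs $(h,\Lambda)$ depend on a bounded number of parameters. For each pair, this condition defines a subspace of codimension at least $\rank(h-\id)-\dim\Lambda$, which tends to infinity uniformly by Lemma~\ref{lem:rank}. Eventually, a generic $v$ lies in none of these subspaces, and $\hat G$ acts generically freely on the base of $F$.
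\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:models}]
The group $G$ has finitely many closed normal subgroups. Indeed, there are finitely many choices for the identity component. Modulo this component, the subgroup is finite and normal, so it lies in the centralizer of the identity component of the quotient, which is finite. Consequently, only finitely many quotients of $G\times\Gm$ occur as its image in $\GL(U)$, for $U$ irreducible. We fix a generically free representation of each of them.

By Proposition~\ref{prop:congruence}, applied to the quotients of $G$, and by Lemma~\ref{lem:congruence}, all but finitely many irreducible representations are birational to the product of one of these fixed representations with some $\RR^{m}$. Hence there are graded representations $E_{1},\dotsc,E_{k}$ such that every $V$ satisfies
\begin{equation*}
V\sim E_{1}^{a_{1}}\times\dotsb\times E_{k}^{a_{k}}\times\RR^{m}
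\end{equation*}
for some integers $a_{i}$ and $m$. The image of $G\times\Gm$ in $\GL(E_{i})$ acts generically freely on $\dim E_{i}$ copies of $E_{i}$. By (A3), any further copies can be absorbed in $\RR^{m}$. We may thus assume that $a_{i}\le\dim E_{i}$ for all $i$, which leaves finitely many possibilities.
\end{proof}

\end{document}
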